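\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TP}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ls}{$\ell_1$-synthesis}
\def\vA{{\bf A}} \def\vB{{\bf B}} \def\vD{{\bf D}}
\def\vd{{\bf d}} \def\vu{{\bf u}} \def\vv{{\bf v}} \def\vw{{\bf w}}
\def\vx{{\bf x}} \def\vy{{\bf y}} \def\vz{{\bf z}}

\begin{document}

\title[$\ell_1$-synthesis from $O(s)$ Fourier samples]{The $\ell_1$-synthesis method needs only $O(s)$ Fourier samples, on and off the grid}
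\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many samples does $\ell_1$ minimization need to recover a sum of $s$ complex exponentials? The known answers contain a logarithm of the signal length, both for the discrete Fourier basis and for the highly coherent dictionary of all frequencies. We show that the logarithm can be removed. We construct a random set of $O(s)$ sampling positions from which the unmodified \ls\ method exactly recovers any given $s$-sparse signal with probability $0.99$. The amplitudes are arbitrary. In the discrete Fourier basis the support is arbitrary as well. In a redundant Fourier dictionary, however coherent, we only need the active frequencies to be separated by a constant multiple of the Rayleigh length. The results hold in any fixed number of variables and come with error bounds under noise. In contrast, for an incoherent Gaussian frame of high redundancy, no sensing matrix avoids the logarithm.
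\end{abstract}
\maketitle

\section{Introduction}

In dictionary-based compressed sensing one observes $\vy=\vA\vz_0+\vw\in\C^m$, where $\|\vw\|_2\le\epsilon$ and the signal $\vz_0=\vD\vx_0\in\C^d$ is close to a combination of $s$ columns of a dictionary $\vD$. The \ls\ method estimates $\vz_0$ by
\begin{equation}\label{eq:P}
\hat\vx\in\arg\min\|\vx\|_1\ \text{ s.t. }\ \|\vA\vD\vx-\vy\|_2\le\epsilon,\qquad \hat\vz=\vD\hat\vx .
\end{equation}
When $\vD$ is a basis, this is Basis Pursuit.

Chen, Wang and Wang \cite{CWW} asked whether a highly coherent dictionary admits a sensing matrix for which \eqref{eq:P} performs well. They characterized the recovery of \emph{all} $s$-sparse signals by a null space property adapted to $\vD$. For a full spark dictionary (one in which any $d$ columns are independent), they showed that this property reduces to the usual null space property of $\vA\vD$. Hence a full spark dictionary that is too coherent admits no compression at all. This leaves the question of what can be done for one signal at a time, and at what cost.

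We settle the order of that cost for the standard example of a coherent dictionary. Let $\T=\R/\Z$, $e(x)=e^{2\pi ix}$, $I_N=\{-N,\dots,N\}^q$ and $d=|I_N|$. For a closed set $\Theta\subset\T^q$, the \emph{Fourier dictionary} $\vD=\vD_\Theta$ has the unit norm atoms
\[
\vd(\theta)=d^{-1/2}\big(e(k\cdot\theta)\big)_{k\in I_N},\qquad\theta\in\Theta .
\]
If $\Theta$ is infinite, then $\vx$ is a complex measure on $\Theta$ and $\|\vx\|_1$ is its total variation. The sensing matrix only reads entries of the signal:
\begin{equation}\label{eq:A}
\vA\vz=\sqrt{d/m}\,(z_k)_{k\in\Omega},\qquad \Omega\subset I_N,\quad m=|\Omega| .
\end{equation}
For $q=1$ this dictionary is full spark. On a fine grid its coherence is close to $1$, and the negative result of \cite{CWW} applies to it.

The work of Cand\`es, Romberg and Tao \cite{CRT} treats the discrete Fourier basis of length $n$. It shows that $O(s\log n)$ uniformly random samples recover a given $s$-sparse vector with high probability; see also \cite{CP}. The Dirac comb shows that the logarithm is needed for this way of sampling.

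The work of Cand\`es and Fernandez-Granda \cite{CF1} treats $\Theta=\T$ with all $d$ samples, for frequencies that are $2/N$-separated. Tang, Bhaskar, Shah and Recht \cite{TBSR} showed that, under a similar separation and for random phases,
\[
m\ge C\max\{\log^2(d/\delta),\ s\log(s/\delta)\log(d/\delta)\}
\]
random samples suffice with probability $1-\delta$. Poon, Keriven and Peyr\'e \cite{PKP} removed the assumption on the phases, again with logarithmic factors. For subsampled unitary matrices and \emph{random} supports, a linear sparsity guarantee appeared recently in \cite{CZ}. Sampling rates of \eqref{eq:P} under subgaussian measurements are studied in \cite{CCL,MBKW}. Even a Gaussian matrix with an orthonormal basis needs order $s\log(d/s)$ measurements \cite{DT}.

It is known that $O(s)$ samples suffice if one changes the decoder or restricts the amplitudes. Prony's method uses $2s$ consecutive samples, peeling decoders use $O(s)$ samples for random supports \cite{GHIKPS,PR}, and $2s+1$ samples suffice for $\ell_1$ minimization when the amplitudes are nonnegative \cite{DT05}. To our knowledge, no such bound was known for \eqref{eq:P} with Fourier samples and general amplitudes.

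\subsection{Overview and main results}
A set $S\subset\T^q$ is \emph{$\Delta$-separated} if its points have pairwise distances at least $\Delta$ in the maximum norm.

\begin{theorem}\label{thm:main}
For every $q\ge1$ and $\beta>0$ there is a constant $C$ with the following property. Let $N\ge C$, $1\le s\le N^q$ and $0<\delta\le1/2$. There is a random set $\Omega\subset I_N$, always of size
\[
m\le C\,s\log(1/\delta),
\]
such that for every $(C/N)$-separated set $S$ with $|S|\le s$, the following hold with probability at least $1-\delta$, simultaneously for all closed $\Theta\supset S$.
\begin{enumerate}
\item If $\epsilon=0$, every $\vx_0$ supported on $S$ is the unique minimizer in \eqref{eq:P}.
\item For every $\vx_0$ on $\Theta$ and every noise vector with $\|\vw\|_2\le\epsilon$,
\[
\|\hat\vz-\vz_0\|_2\le C(d/s)^\beta\big(\|(\vx_0)_{S^c}\|_1+\sqrt m\,\epsilon\big).
\]
\end{enumerate}
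\end{theorem}

For fixed $\delta$ the number of samples is optimal up to the constant, since (1) forces $m\ge|S|$. It does not depend on the length of the signal, the number of atoms or the coherence. The order $1/N$ of the separation is necessary even if all samples are kept \cite{CF1}. In the discrete Fourier basis no separation is needed.

\begin{corollary}\label{cor:grid}
For every $q\ge1$ there is a constant $C$ with the following property. For all $n\ge1$, $1\le s\le n^q$ and $0<\delta\le1/2$, there is a random set $\Omega\subset\Z_n^q$ of size at most $Cs\log(1/\delta)$ such that, for every $S\subset\Z_n^q$ with $|S|\le s$, the following hold with probability at least $1-\delta$.
\begin{enumerate}
\item Basis Pursuit recovers every vector supported on $S$ from its discrete Fourier coefficients on $\Omega$.
\item Total variation minimization recovers every vector whose periodic discrete gradient is supported on $S$ from the same coefficients.
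\end{enumerate}
\end{corollary}

This removes the factor $\log n$ from the two recovery statements of \cite{CRT} at any fixed confidence level. It holds for all $n$, including those for which Dirac combs exist.

Some loss in stability is unavoidable with so few samples, because $\ell_1/\ell_1$ recovery with a bounded constant requires order $s\log(d/s)$ measurements of any kind \cite{DIPW}. Our second theorem obtains a bounded constant at that rate.

\begin{theorem}\label{thm:stable}
Theorem \ref{thm:main} also holds with $\beta=0$, if the bound on $m$ is replaced by $\E m\le Cs\log\big(d/(s\delta)\big)$.
\end{theorem}

Our sampling positions are strongly dependent, our constants are large, and we do not know whether the factor $\log(1/\delta)$ in Theorem \ref{thm:main} is optimal.

Section \ref{sec:adm} gives a condition on a single support that implies exact and stable recovery. Section \ref{sec:bohr} proves our main tool, an approximation theorem for functions with small support. Sections \ref{sec:one} and \ref{sec:multi} prove Theorems \ref{thm:stable} and \ref{thm:main}. Section \ref{sec:gauss} shows that Gaussian frames need a logarithmic factor for every sensing matrix. The proof of one geometric lemma is postponed to Section \ref{sec:proofs}.

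\subsection{Notations and setup}
We write $|x|$ for the maximum norm on $\R^r$ or $\C^r$, and for the corresponding distance to $0$ on $\T^r$. For sets, $|\cdot|$ is the cardinality or the Haar measure, and for a multi-index $\alpha$ it is the order. We put $\langle z\rangle=1+|z|$ and $\|f\|_{C^2(U)}=\max_{|\alpha|\le2}\sup_U|\partial^\alpha f|$.

The \emph{spectrum} of a function on a torus is the support of its Fourier coefficients. The space of trigonometric polynomials with spectrum in $\Omega$ is $\TP(\Omega)$. Bernstein's inequality states that $\|\partial^\alpha p\|_\infty\le(2\pi N)^{|\alpha|}\|p\|_\infty$ for $p\in\TP(I_N)$. For a nonempty finite set $S=\{\theta_j\}\subset\T^q$ let
\[
\omega_S(\theta)=\min\{1,\ N^2\dist(\theta,S)^2\}.
\]
The value of $C$ may change from line to line. It never depends on $N$, $s$, $S$ or $\delta$.

\section{Admissibility for a single support}\label{sec:adm}

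Admissibility in \cite{CWW} concerns all supports at once. We use a version for one support, written in terms of dual certificates. The two kinds of certificate, and the way they yield stability, follow \cite{CF1,CF2}.

\begin{definition}\label{def:adm}
Let $0<\gamma\le1\le K$. The set $S=\{\theta_j\}$ is \emph{$(\gamma,K)$-admissible to} $\Omega\subset I_N$ if the following hold.
\begin{enumerate}
\item[(a)] For all unimodular numbers $\sigma_j$ there is $p\in\TP(\Omega)$ with $p(\theta_j)=\sigma_j$ for all $j$ and $|p|\le1-\gamma\omega_S$ on $\T^q$.
\item[(b)] For every $f\in\TP(I_N)$ with $\|f\|_\infty\le1$ there is $p\in\TP(\Omega)$ with $\|p\|_\infty\le K$ that has the same values and gradients as $f$ on $S$.
\end{enumerate}
\end{definition}

Admissibility is preserved when $\Omega$ is enlarged.

\begin{theorem}\label{thm:rec}
Let $S\subset\Theta$ be $(\gamma,K)$-admissible to $\Omega$. Every solution of \eqref{eq:P} satisfies
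\[
\|\hat\vz-\vz_0\|_2\le \frac{CK}{\gamma}\big(\|(\vx_0)_{S^c}\|_1+\sqrt m\,\epsilon\big),
\]
where $C$ depends only on $q$. If $\epsilon=0$ and $\vx_0$ is supported on $S$, then $\vx_0$ is the unique minimizer.
\end{theorem}

\begin{proof}
Let $\hat\vx$ be any feasible point with $\|\hat\vx\|_1\le\|\vx_0\|_1$. Put $\vv=\hat\vx-\vx_0$ and $\tau=\|(\vx_0)_{S^c}\|_1$. By \eqref{eq:A} and Parseval's identity,
\begin{equation}\label{eq:pair}
\Big|\int p\,d\vv\Big|\le\sqrt m\,\|p\|_{L^2}\|\vA\vD\vv\|_2\le2\sqrt m\,\epsilon\|p\|_\infty,\qquad p\in\TP(\Omega).
\end{equation}
Take $p$ from (a), with the $\sigma_j$ conjugate to the phases of $\vx_0$ on $S$. Then
\[
\|\vx_0\|_1-2\tau-2\sqrt m\,\epsilon\le\operatorname{Re}\int p\,d\hat\vx\le\|\hat\vx\|_1-\gamma\int\omega_S\,d|\hat\vx| ,
\]
and therefore
\begin{equation}\label{eq:weighted}
\int\omega_S\,d|\vv|\le3\gamma^{-1}(\tau+\sqrt m\,\epsilon).
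\end{equation}
For a unit vector $\vu\in\C^d$, the function $f(\theta)=\langle\vd(\theta),\vu\rangle$ lies in $\TP(I_N)$ and is bounded by $1$. Take $p$ from (b). Bernstein's inequality and Taylor's formula give $|f-p|\le CK\omega_S$. Since $\langle\vD\vv,\vu\rangle=\int p\,d\vv+\int(f-p)\,d\vv$, the error bound follows from \eqref{eq:pair} and \eqref{eq:weighted}.

If $\tau=\epsilon=0$, then $\vv$ is supported on $S$ by \eqref{eq:weighted}. Using (a) with the conjugate phases of $\vv$, we get $\|\vv\|_1=\int p\,d\vv=0$.
\end{proof}

The next two propositions are proved in Sections \ref{sec:one} and \ref{sec:multi}. In both, $N\ge C$ and $1\le s\le N^q$, and $S$ is any $(C/N)$-separated set with $1\le|S|\le s$. The law of $\Omega$ does not depend on $S$.

\begin{proposition}\label{prop:one}
There is $C=C(q)$ such that for $0<\delta\le1/2$ there is a random set $\Omega\subset I_N$, with $\E|\Omega|\le Cs\log(d/(s\delta))$, to which $S$ is $(C^{-1},C)$-admissible with probability at least $1-\delta$.
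\end{proposition}

\begin{proposition}\label{prop:multi}
For $\beta>0$ there are $C=C(q,\beta)$ and a random set $\Omega\subset I_N$, with $|\Omega|\le Cs$, to which $S$ is $\big(C^{-1}(s/N^q)^\beta,C\big)$-admissible with probability at least $1/2$.
\end{proposition}

Theorem \ref{thm:stable} follows from Proposition \ref{prop:one} and Theorem \ref{thm:rec}. Theorem \ref{thm:main} follows in the same way, using the union of $\lceil\log_2(1/\delta)\rceil$ independent copies of the set in Proposition \ref{prop:multi}.

\begin{proof}[Proof of Corollary \ref{cor:grid}]
Identify $\Z_n^q$ with $\Theta=n^{-1}\Z^q/\Z^q$. Take the union just described, with $\beta=1$ and $N=\lceil C\rceil n$. Every subset of $\Theta$ is $(C/N)$-separated. On $\Theta$ the function $e(k\cdot\theta)$ depends only on $k$ modulo $n$, so we reduce $\Omega$ modulo $n$. We also add the frequency $0$. Now (1) follows from Theorem \ref{thm:rec}.

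Since $\omega_S=1$ on $\Theta\setminus S$, condition (a) gives the null space inequality
\[
\|\vv_S\|_1\le(1-\gamma)\|\vv_{S^c}\|_1
\]
for all $\vv$ whose Fourier coefficients vanish on $\Omega$. This kernel is translation invariant. So the inequality also holds for $\sum_ig_i\nabla_i\vv$, where the $\nabla_i$ are the difference operators and $g\in\C^q$. Summing over the coordinate vectors $g$ gives the same inequality for $\nabla\vv$ in the anisotropic total variation norm. Averaging over complex Gaussian $g$ gives it in the isotropic norm. Hence adding $\vv$ to a vector with gradient supported on $S$ strictly increases the total variation, unless $\nabla\vv=0$. In that case $\vv=0$, because $0\in\Omega$.
\end{proof}

\section{Why Bohr sets?}\label{sec:bohr}

An ideal certificate is a sum of narrow bumps, so its support has small measure. We show that all bounded functions on a given small set can be approximated uniformly by using a sparse set of frequencies, chosen without knowledge of that set.

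\begin{theorem}\label{thm:bohr}
Let $b\ge1$ and $\mu,\eta,\delta\in(0,1]$. There is a random set $\Lambda\subset\Z^b$ with
\begin{equation}\label{eq:density}
\Pb(\xi\in\Lambda)\le C\,\frac{\mu}{\eta^{2}}\log\frac{2}{\mu\delta}\qquad\text{for all }\xi\in\Z^b,
\end{equation}
where $C$ is absolute, such that for every Borel set $E\subset\T^b$ with $|E|\le\mu$ the following holds with probability at least $1-\delta$. For every Borel function $f$ with $|f|\le\one_E$ there is a function $h$ with spectrum in $\Lambda$ and $\|f-h\|_{L^\infty}\le\eta$.
\end{theorem}

Independent frequencies would not do here, since they leave arbitrarily large gaps in which a modulated bump can hide. We use a union of Bohr sets instead. Isolating points along random progressions, in rounds of decreasing size, is an idea from sparse Fourier algorithms \cite{GGIMS,HIKP}. Correcting a residual with fresh samples is the golfing idea of Gross \cite{Gross}. In our argument the residuals of all $f$ are confined to one small set, and this is what makes the statement uniform in $f$.

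\begin{lemma}\label{lem:round}
Let $\mu,\eta,\delta\in(0,1]$. There is a random set $\Lambda$ satisfying \eqref{eq:density} with the following property. For every Borel set $E$ with $|E|\le\mu$ there is a random Borel set $E'$ such that $\Pb(|E'|>\mu/128)\le\delta$, and such that every $f$ with $|f|\le\one_E$ admits a function $h$ with spectrum in $\Lambda$ and
\[
|f-h|\le4\ \text{ on }E',\qquad|f-h|\le\eta\ \text{ off }E' .
\]
\end{lemma}

\begin{proof}
If $\mu>\eta/16$, take $\Lambda=\Z^b$, $E'=\emptyset$ and $h=f$. Otherwise let
\[
L=\lfloor\eta/(8\mu)\rfloor\ge2,\qquad J=\big\lceil8\eta^{-1}\log\big(128/(\mu\delta)\big)\big\rceil .
\]
The triangle function $\phi(x)=L(1-L|x|)_+$ on $\T$ has the Fourier coefficients
\[
\phi_0=1,\qquad\phi_j=\Big(\frac{\sin(\pi j/L)}{\pi j/L}\Big)^2\quad(j\ne0),\qquad\text{and}\quad\sum_{j\in\Z}\phi_j=L .
\]
Let $(v_i,\tau_i)$, $1\le i\le J$, be independent and uniform on $\T^b\times\T$, and define
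\[
\Lambda=\bigcup_{i=1}^J\{\xi\in\Z^b:\ |\tau_i-\xi\cdot v_i|<1/L\}.
\]
Then $\Pb(\xi\in\Lambda)\le2J/L$, which gives \eqref{eq:density}. Put
\begin{gather*}
E_i=\{t\in E:\ t+jv_i\notin E\text{ for }1\le j\le L\},\\
h(t)=\frac1J\sum_{i=1}^J\sum_{j\in\Z}\phi_j\,e(j\tau_i)\,(f\one_{E_i})(t-jv_i).
\end{gather*}
The Fourier coefficient of the $i$-th inner sum at $\xi$ is $\phi(\tau_i-\xi\cdot v_i)\widehat{f\one_{E_i}}(\xi)$. So $h$ has spectrum in $\Lambda$. Separating the terms with $j=0$ gives
\[
|f(t)-h(t)|\le\frac1J\sum_{i=1}^JY_i(t),\qquad Y_i(t)=\one_{E\setminus E_i}(t)+\sum_{j\ne0}\phi_j\one_{E_i}(t-jv_i).
\]
The functions $Y_i$ do not depend on $f$. Let $E'$ be the set where their average exceeds $\eta$.

Fix $t$. By the definition of $E_i$, any two integers $j$ with $t-jv_i\in E_i$ differ by more than $L$. Therefore
\[
Y_i(t)\le1+2\Big(1+\sum_{k\ge1}(\pi k)^{-2}\Big)<4 .
\]
For $j\ne0$ the point $jv_i$ is uniform on $\T^b$. Since $E_i\subset E$, each of the two parts of $Y_i(t)$ has expectation at most $L\mu$, so $\E Y_i(t)\le\eta/4$. By convexity,
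\[
\E\exp(Y_i(t)/4)\le1+\tfrac12\E Y_i(t)\le\exp(\eta/8).
\]
The variables $Y_i(t)$ are independent, so $\Pb(t\in E')\le\exp(-\eta J/8)\le\mu\delta/128$. Fubini's theorem and Markov's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bohr}]
For $k\ge0$ apply Lemma \ref{lem:round} independently, with the parameters
\[
\mu_k=128^{-k}\mu,\qquad\eta_k=8^{-k}\eta/2,\qquad\delta_k=2^{-k-1}\delta ,
\]
and let $\Lambda$ be the union of the resulting sets. Since $\mu_k/\eta_k^2=4\cdot2^{-k}\mu/\eta^2$, summation gives \eqref{eq:density}.

Let $E^{(0)}=E$, and let $E^{(k+1)}$ be the exceptional set that round $k$ produces from $E^{(k)}$. The set $E^{(k)}$ is independent of round $k$. So with probability at least $1-\delta$ we have $|E^{(k)}|\le\mu_k$ for all $k$. On this event, starting from $f_0=f$, the lemma gives decompositions
\[
f_k=h_k+g_k+f_{k+1},\qquad|g_k|\le4^k\eta_k=2^{-k-1}\eta,\qquad|f_{k+1}|\le4^{k+1}\one_{E^{(k+1)}},
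\]
where $h_k$ has spectrum in $\Lambda$. Since $\|f_k\|_{L^1}\le32^{-k}$, the series $\sum h_k$ converges in $L^1$ to $h=f-\sum g_k$. This $h$ has the required properties.
\end{proof}

We will use the theorem in a form that also controls two derivatives.

\begin{lemma}\label{lem:smooth}
Let $\lambda\ge1$ and $\kappa,\mu,\delta\in(0,1]$. There is a random set $\Lambda(\lambda,\kappa,\mu,\delta)\subset\{\xi\in\Z^b:|\xi|\le\lambda/\kappa\}$, of expected size at most
\[
C\lambda^b\kappa^{-b-16}\,\mu\log\frac2{\mu\delta},
\]
such that for every Borel set $E$ with $|E|\le\mu$ the following holds with probability at least $1-\delta$. For every smooth $F$ that vanishes off $E$ and satisfies $\|\partial^\alpha F\|_\infty\le\lambda^{|\alpha|}$ for $|\alpha|\le8$, there is a trigonometric polynomial $G$ with spectrum in this set and
\[
\|\partial^\alpha(G-F)\|_\infty\le C\kappa^6\lambda^{|\alpha|},\qquad|\alpha|\le2 .
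\]
Here $C$ depends only on $b$.
\end{lemma}

\begin{proof}
Put $\rho=\lambda/\kappa$. Take the set from Theorem \ref{thm:bohr} with $\eta=\kappa^8$, and intersect it with $\{|\xi|\le\rho\}$. The size bound follows from \eqref{eq:density}.

Fix a Schwartz function $V$ on $\R^b$ whose Fourier transform is supported in $[-1,1]^b$ and equals $1$ near $0$. Let $V_\rho(t)=\rho^bV(\rho t)$, and let $G=V_\rho*h$, where $h$ is the approximation of $F$ given by the theorem. Then $G$ has the required spectrum, and
\[
\partial^\alpha(G-F)=(\partial^\alpha V_\rho)*(h-F)+(V_\rho*\partial^\alpha F-\partial^\alpha F).
\]
The first term is at most $C\rho^{|\alpha|}\kappa^8\le C\kappa^6\lambda^{|\alpha|}$. The function $V$ has integral $1$ and all its higher moments vanish. So Taylor's formula bounds the second term by $C\rho^{-6}\lambda^{6+|\alpha|}=C\kappa^6\lambda^{|\alpha|}$.
\end{proof}

\section{Stability guarantees from one scale}\label{sec:one}

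We first explain how to turn approximate certificates into exact ones. Call a real Schwartz function $\Phi$ on $\R^r$ a \emph{peak} if
\[
\Phi(0)=1\quad\text{and}\quad|\Phi(u)|\le1-2\gamma_\Phi\min\{1,|u|^2\}\quad\text{for some }\gamma_\Phi>0 .
\]
For $c=(c_0,c')\in\C\times\C^r$ put $\Phi_c(u)=(c_0+c'\cdot u)\Phi(u)$. Since $\nabla\Phi(0)=0$, the \emph{jet} $(\Phi_c(0),\nabla\Phi_c(0))$ equals $c$. For a finite family $\mathbf c=(c_j)_{j\ge1}$ of jets, let $|\mathbf c|=\max_j|c_j|$.

\begin{lemma}\label{lem:correct}
For every peak $\Phi$ there is $\zeta=\zeta(\Phi)>0$ with the following property. Let $U\subset\R^r$ be a closed box centered at $0$, and let $\mathcal V$ be a finite-dimensional complex vector space. Let $L_j:\mathcal V\to C^2(U)$, $j\ge1$, be finitely many linear maps, and let $L_0$ map $\mathcal V$ linearly to the bounded functions on some set. Suppose that for every $\mathbf c$ there is $G\in\mathcal V$ with
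\begin{equation}\label{eq:approx}
\|L_jG-\Phi_{c_j}\|_{C^2(U)}\le\zeta|\mathbf c|\quad(j\ge1),\qquad\|L_0G\|_\infty\le\zeta|\mathbf c| .
\end{equation}
Then for every $\mathbf c$ there is $G\in\mathcal V$ with
\begin{equation}\label{eq:exact}
|L_jG(u)-\Phi_{c_j}(u)|\le\gamma_\Phi|\mathbf c|\min\{1,|u|^2\}\quad(u\in U,\ j\ge1),\qquad\|L_0G\|_\infty\le\tfrac12|\mathbf c| .
\end{equation}
In particular $L_jG$ has jet $c_j$. If $c_j=(\sigma_j,0)$ with $|\sigma_j|=1$ for all $j$, then $|L_jG(u)|\le1-\gamma_\Phi\min\{1,|u|^2\}$ on $U$.
\end{lemma}

\begin{proof}
Assume $\zeta\le1/4$ and put $\mathbf c^{(0)}=\mathbf c$. Given $\mathbf c^{(k)}$, choose $G^{(k)}$ as in \eqref{eq:approx}, and let $c_j^{(k+1)}$ be $c_j^{(k)}$ minus the jet of $L_jG^{(k)}$. Then $|\mathbf c^{(k)}|\le\zeta^k|\mathbf c|$. So the series $\sum_k(L_jG^{(k)})_{j\ge0}$ converges. Its sum equals $(L_jG)_{j\ge0}$ for some $G\in\mathcal V$, since a finite-dimensional subspace is closed.

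We have $\|L_0G\|_\infty\le2\zeta|\mathbf c|$. For $j\ge1$ the jets telescope, so $L_jG-\Phi_{c_j}$ has jet zero. Its $C^2(U)$ norm is at most $C\zeta|\mathbf c|$, where $C$ depends only on $\Phi$. Taylor's formula gives \eqref{eq:exact} once $\zeta$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Fix a peak $\Phi$ on $\R^q$ supported in $U=[-1,1]^q$. Let $\kappa$ be a small constant, and put
\[
\lambda=\kappa N,\qquad\mu=\min\{1,s(2/\lambda)^q\},\qquad\Omega=\Lambda(\lambda,\kappa,\mu,\delta)\subset I_N,
\]
using Lemma \ref{lem:smooth} with $b=q$. Since $\mu\ge s/N^q\ge2s/d$, we have $\E|\Omega|\le Cs\log(d/(s\delta))$.

If the constant in the proposition exceeds $2/\kappa$, the cubes $\theta_j+U/\lambda$ embed disjointly in $\T^q$. Their union $E$ has measure at most $\mu$. Assume the conclusion of Lemma \ref{lem:smooth} for $E$. On $\mathcal V=\TP(\Omega)$ define $L_jG(u)=G(\theta_j+u/\lambda)$, and let $L_0$ be restriction to the complement of $E$.

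Given $\mathbf c$, let $F(\theta_j+u/\lambda)=\Phi_{c_j}(u)$ on the cubes and $F=0$ elsewhere. We apply Lemma \ref{lem:smooth} to $F/(C|\mathbf c|)$. This gives \eqref{eq:approx} if $\kappa$ is small enough in terms of $q$ and $\Phi$.

Lemma \ref{lem:correct} with $c_j=(\sigma_j,0)$ now gives Definition \ref{def:adm}(a), with $\gamma=\kappa^2\gamma_\Phi$. For (b), use $c_j=(f(\theta_j),\nabla f(\theta_j)/\lambda)$. Here $|\mathbf c|\le2\pi/\kappa$ by Bernstein's inequality, and \eqref{eq:exact} gives $\|G\|_\infty\le C|\mathbf c|$.
\end{proof}

\section{Removing the logarithm}\label{sec:multi}

The idea behind Proposition \ref{prop:multi} is as follows. We map a grid in $\T^q$ into a torus $\T^b$ of large fixed dimension by a random homomorphism. The support becomes a set of at most $s$ points with typical spacing $s^{-1/b}$, and $O(s)$ characters of $\T^b$ suffice to resolve this spacing. Only about $2^{-lb}s$ of the points need a bump that is $2^l$ times narrower. By Lemma \ref{lem:smooth}, each such bump costs about $2^{l(b/2+8)}$ characters. For large $b$ these costs sum to $O(s)$. Finally, characters of $\T^b$ pull back to characters of the grid, that is, to sampling positions.

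\subsection{The sampling set}
Fix an integer $b\ge\max\{20,\,q+5,\,2/\beta\}$ and put $R=s^{1/b}$. The integers $H\ge3$ and $M\ge1$, and the numbers $X\ge1$ and $\kappa\in(0,1]$, will be chosen below in terms of $q$ and $b$ only.

Let $\Gamma=(\Z/HN\Z)^q$. Let $\vB$ be a uniformly random $b\times q$ matrix over $\Z/HN\Z$, and define the homomorphism
\[
\pi:\Gamma\to\T^b,\qquad\pi(a)=\frac{\vB a}{HN}.
\]
We also regard $\pi$ as a periodic map on $\Z^q$. Represent each $\theta_j\in S$ by a point of $[0,1)^q$, and choose $a_j\in\Z^q$ nearest to $HN\theta_j$. Thus
\[
o_j:=N\theta_j-a_j/H\quad\text{satisfies}\quad|o_j|\le1/(2H).
\]
We take the constant in Proposition \ref{prop:multi} to be at least $M+1$. The lower bound on $N$ and the separation of $S$ then give
\begin{equation}\label{eq:sep}
a_j-z\ne a_k\ \text{ in }\Gamma\qquad\text{if }z\in\Z^q,\ |z|\le M,\ (k,z)\ne(j,0).
\end{equation}

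The next lemma assigns a width to each bump. It is proved in Section \ref{sec:proofs}.

\begin{lemma}\label{lem:cubes}
There is $C_1=C_1(q,b,M)\ge1$ such that, with probability at least $7/10$ over $\pi$, there are radii $0<r_j\le1/(3R)$ for which the following hold, where $Q_j=\pi(a_j)+r_j[-1,1]^b$.
\begin{enumerate}
\item[(i)] $|\pi(a)|\ge\frac16(HN)^{-q/b}$ for all nonzero $a\in\Gamma$.
\item[(ii)] For every integer $l\ge0$, at most $C_1s2^{-l(b-1)}$ indices $j$ satisfy $3Rr_j\le2^{-l}$.
\item[(iii)] If $z\in\Z^q$, $(k,z)\ne(j,0)$, and $Q_j-\pi(z)$ meets $Q_k$, then $|z|>M$ and $r_j\le2\langle z\rangle r_k$. In particular the cubes $Q_j$ are disjoint.
\end{enumerate}
\end{lemma}

For $l\ge0$ let $\Lambda_l=\Lambda(\lambda_l,\kappa_l,\mu_l,\delta_l)\subset\Z^b$ be the set from Lemma \ref{lem:smooth}, drawn independently of $\pi$, with
\[
\lambda_l=6\cdot2^lR,\quad\kappa_l=2^{-l/2}\kappa,\quad\mu_l=\min\{1,C_12^{-l(2b-1)}\},\quad\delta_l=2^{-l}/20 .
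\]
Let $\Lambda=\bigcup_l\Lambda_l$. Since $R^b=s$ and $b\ge20$,
\begin{equation}\label{eq:size}
\begin{aligned}
\E|\Lambda|&\le Cs\sum_{l\ge0}(1+l)\,2^{lb}\,2^{l(b+16)/2}\,2^{-l(2b-1)}\\
&=Cs\sum_{l\ge0}(1+l)\,2^{-l(b/2-9)}\le C_2s .
\end{aligned}
\end{equation}
If $|\Lambda|\le10C_2s$, we sample at
\begin{equation}\label{eq:Omega}
\Omega=\{k\in I_N:\ k\equiv\vB^T\xi\pmod{HN}\ \text{ for some }\xi\in\Lambda\}.
\end{equation}
Otherwise we put $\Omega=\{0\}$. Since $H\ge3$, each $\xi$ contributes at most one $k$, so $|\Omega|\le Cs$ in all cases. The law of $\Omega$ does not involve $S$.

Say that $j$ has \emph{level} $l$ if $2^{-l-1}<3Rr_j\le2^{-l}$, and let $E_l$ be the union of the cubes of level $l$. Each of them has measure at most $2^{-lb}/s$, so $|E_l|\le\mu_l$ by (ii). The sets $E_l$ are determined by $S$ and $\pi$. From now on we assume three events: the conclusions of Lemma \ref{lem:cubes} hold, the conclusion of Lemma \ref{lem:smooth} holds for each pair $(\Lambda_l,E_l)$, and $|\Lambda|\le10C_2s$. They hold together with probability at least $\frac7{10}-\frac1{10}-\frac1{10}=\frac12$.

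\subsection{From the large torus back to the dictionary}
Fix a function $w$ on $\R^q$ whose Fourier transform is smooth, even, nonnegative, supported in $[-1,1]^q$, and of integral $1$. Then $w$ is a peak, since its Hessian at $0$ is negative definite, $|w|<1$ away from $0$, and $w$ decays. Put $w_0=w$ and $w_i(x)=x_iw(x)$ for $1\le i\le q$. The Fourier transforms of these functions are also supported in $[-1,1]^q$.

Let $\mathcal V=\TP(\Lambda)^{q+1}$. For $G=(G_0,\dots,G_q)\in\mathcal V$ define
\[
p_G(\theta)=\sum_{a\in\Z^q}\sum_{i=0}^qG_i(\pi(a))\,w_i(N\theta-a/H).
\]
This function is $\Z^q$-periodic, and
\[
\widehat{p_G}(k)=N^{-q}\sum_{i=0}^q\widehat{w_i}(k/N)\sum_{a\in\Gamma}G_i(\pi(a))\,e\Big(-\frac{k\cdot a}{HN}\Big).
\]
The inner sum vanishes unless $k\equiv\vB^T\xi\pmod{HN}$ for some $\xi\in\Lambda$. Hence $p_G\in\TP(\Omega)$ by \eqref{eq:Omega}.

On the box $U=[-X-1,X+1]^q\times[-1,1]^b$ define
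\begin{equation}\label{eq:Lj}
L_jG(x,y)=\sum_{z\in\Z^q}\sum_{i=0}^qG_i\big(\pi(a_j-z)+r_jy\big)\,w_i(x+o_j+z/H).
\end{equation}
Then
\begin{equation}\label{eq:axis}
L_jG(x,0)=p_G(\theta_j+x/N).
\end{equation}
Call $\theta$ \emph{near} if there are $a\in\Z^q$ and $j$ with $|N\theta-a/H|\le X$ and $\pi(a)\in Q_j$. In that case put $x=N\theta-a/H-o_j$ and write $\pi(a)=\pi(a_j)+r_jy$ with $|y|\le1$. Then $(x,y)\in U$, and substitution in \eqref{eq:Lj} gives
\begin{equation}\label{eq:near}
p_G(\theta)=L_jG(x,y)\qquad\text{for all }G\in\mathcal V .
\end{equation}
All other $\theta$ are called \emph{far}. Let $L_0G$ be the restriction of $p_G$ to the far points.

Fix a peak $\psi$ on $\R^b$ supported in $[-1,1]^b$. Then $\Phi(x,y)=w(x)\psi(y)$ is a peak on $\R^{q+b}$. Let $\zeta=\zeta(\Phi)$ be the constant from Lemma \ref{lem:correct}.

\begin{lemma}\label{lem:approx}
The parameters $H,X,M,\kappa$ can be chosen, depending only on $q$ and $b$, so that for every $\mathbf c$ there is $G\in\mathcal V$ satisfying \eqref{eq:approx}.
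\end{lemma}

\begin{proof}
In this proof the constants $C$ do not depend on $H,X,M,\kappa$. We may assume $|\mathbf c|=1$. Write $c_j=(c_{j0},c_j',c_j'')\in\C\times\C^q\times\C^b$. Define smooth functions $F_0,\dots,F_q$ on $\T^b$ to be zero off the cubes $Q_j$, and for $|y|\le1$ let
\[
F_0(\pi(a_j)+r_jy)=(c_{j0}+c_j''\cdot y)\psi(y),\qquad F_i(\pi(a_j)+r_jy)=c_{ji}'\psi(y)\quad(i\ge1).
\]
If $j$ has level $l$, then $1/r_j\le\lambda_l$. So the part of $F_i$ supported on $E_l$ satisfies the hypothesis of Lemma \ref{lem:smooth} after division by a constant. Summing the resulting approximations over $l$, we obtain $G_i\in\TP(\Lambda)$ with
\begin{equation}\label{eq:noise}
\|\partial^\alpha(G_i-F_i)\|_\infty\le C\sum_{l\ge0}\kappa^62^{-3l}(2^lR)^{|\alpha|}\le C\kappa^6R^{|\alpha|},\qquad|\alpha|\le2 .
\end{equation}
Let $W=\max\{|\partial^\alpha w_i|:0\le i\le q,\ |\alpha|\le2\}$, which is a rapidly decreasing function. Let $A_H=\sup_x\sum_{z\in\Z^q}W(x+z/H)<\infty$.

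In \eqref{eq:Lj} write $G=F+(G-F)$. Since $r_jR\le1$, it follows from \eqref{eq:noise} that $G-F$ contributes at most $C\kappa^6A_H$ in $C^2(U)$. The contribution of $F$ has three parts.

\emph{The term $z=0$} equals $\Phi_{c_j}(x+o_j,y)$. It differs from $\Phi_{c_j}(x,y)$ by at most $C/H$ in $C^2(U)$.

\emph{The terms $0<|z|\le M$} vanish. Indeed, the point $\pi(a_j-z)+r_jy$ lies in $Q_j-\pi(z)$, which meets no cube by (iii).

\emph{For $|z|>M$}, if this point lies in $Q_k$, then the $y$-derivatives of $F_i(\pi(a_j-z)+r_jy)$ of order at most two are bounded by $C\max\{1,r_j/r_k\}^2$. By (iii) this is at most $C\langle z\rangle^2$. If the point lies in no cube, these derivatives vanish.

Altogether,
\begin{equation}\label{eq:local}
\|L_jG-\Phi_{c_j}\|_{C^2(U)}\le\frac CH+C\sup_{|x|\le X+2}\sum_{|z|>M}\langle z\rangle^2W(x+z/H)+C\kappa^6A_H .
\end{equation}
If $\theta$ is far, then $F_i(\pi(a))=0$ whenever $|N\theta-a/H|\le X$. Hence
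\begin{equation}\label{eq:far}
\|L_0G\|_\infty\le C\sup_{x\in\R^q}\ \sum_{z:\,|x+z/H|>X}W(x+z/H)+C\kappa^6A_H .
\end{equation}
Choose $H$ so that the first term of \eqref{eq:local} is at most $\zeta/3$. Next choose $X$ so that the first term of \eqref{eq:far} is at most $\zeta/3$. Then choose $M$ so that the second term of \eqref{eq:local} is at most $\zeta/3$. Finally choose $\kappa$ so that $C\kappa^6A_H\le\zeta/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:multi}]
By Lemma \ref{lem:approx} we may apply Lemma \ref{lem:correct}. First take $c_j=(\sigma_j,0,0)$, and let $p=p_G$ for the resulting $G$. Then $p(\theta_j)=\sigma_j$ by \eqref{eq:axis}. At far points $|p|\le1/2$. At a near point, \eqref{eq:near} gives
\[
|p(\theta)|\le1-\gamma_\Phi\min\{1,|(x,y)|^2\}.
\]
If $a=a_j$ in $\Gamma$, then $\theta=\theta_j+x/N$ in $\T^q$, so $\min\{1,|x|^2\}\ge\omega_S(\theta)$. Otherwise (i) gives
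\[
|y|=\frac{|\pi(a-a_j)|}{r_j}\ge\frac12\Big(\frac{s}{(HN)^q}\Big)^{1/b}.
\]
Since $s\le N^q$ and $2/b\le\beta$, Definition \ref{def:adm}(a) holds with $\gamma=C^{-1}(s/N^q)^\beta$.

For (b), take $c_j=(f(\theta_j),\nabla f(\theta_j)/N,0)$, so that $|\mathbf c|\le2\pi$. By \eqref{eq:axis}, $p_G$ has the same values and gradients as $f$ on $S$. By \eqref{eq:exact} and \eqref{eq:near}, $\|p_G\|_\infty\le C$.
\end{proof}

\section{Are incoherent frames better?}\label{sec:gauss}

Let $q=1$, and let $\Theta$ consist of $n\ge d$ equally spaced points. A uniformly random $s$-subset of $\Theta$ fails to be $(C/N)$-separated with probability at most $2Cs^2/N$. Suppose that $s\le c\sqrt d$ for a small constant $c$. By Theorem \ref{thm:main} and Fubini's theorem, one fixed set of $O(s)$ samples then recovers all signals on at least three quarters of the supports of size $s$. This holds however large $n$ is.

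A Gaussian frame of the same size is also full spark, and its coherence is only of order $\sqrt{(\log n)/d}$. Nevertheless it needs more measurements when $n/d$ is large, even if the sensing matrix is adapted to it.

\begin{theorem}\label{thm:gauss}
There is an absolute constant $c>0$ with the following property. Let $n\ge2d$, and let $\vD\in\R^{d\times n}$ have independent $N(0,1/d)$ entries. With probability at least $1-2e^{-cd}$, the following holds for all $s$ and all $\vA\in\R^{m\times d}$. If noiseless \ls\ recovers all signals on at least half of the supports of size $s$, then
\[
m\ge\min\{d,\ c\,s\log(en/d)\}.
\]
\end{theorem}

\begin{proof}
We use the quotient property of Gaussian matrices (\cite{Woj}; see also \cite[Chapter 11]{FR}). It states that, with probability at least $1-e^{-cd}$, every $\vz\in\R^d$ can be written as $\vD\vu$ with
\[
\|\vu\|_1\le K\|\vz\|_2,\qquad K=C\sqrt{d/\log(en/d)}.
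\]
In addition, $\|\vD\|\le3\sqrt{n/d}$ with probability at least $1-e^{-d/2}$, and $\vD$ is almost surely full spark. Assume these three properties and $m<d$. Only $\ker\vA$ matters, so we replace $\vA$ by the orthogonal projection onto its row space.

Let $T$ be a support on which all signals are recovered, and let $\boldsymbol\sigma$ be a sign vector with support $T$. Choose $\vx$ with these signs so that $\vD\vx$ lies in the span of a set of columns only if that span contains all the columns indexed by $T$. This excludes only finitely many proper subspaces.

The linear program \eqref{eq:P} for $\vD\vx$ has a minimizer $\hat\vx$ whose support $T'$ has at most $m$ elements, and $\vD\hat\vx=\vD\vx$ by assumption. Any $m+1$ columns are independent, so $T\subset T'$ and $\hat\vx=\vx$. Minimality depends only on the signs, so $\boldsymbol\sigma$ is a minimizer for its own data as well.

Write $\vA\vD\boldsymbol\sigma=\vD\vu$ by the quotient property. Since $\vA^2=\vA$, the vector $\vu$ is feasible for the data of $\boldsymbol\sigma$. Hence $s\le K\|\vA\vD\boldsymbol\sigma\|_2$. Averaging over all sign vectors with $s$ nonzero entries gives
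\[
\frac{s^2}2\le K^2\,\E\|\vA\vD\boldsymbol\sigma\|_2^2=K^2\,\frac sn\,\|\vA\vD\|_F^2\le\frac{9K^2sm}{d},
\]
which is the claimed bound.
\end{proof}

Thus coherence rules out the recovery of all supports at once, as shown in \cite{CWW}. But when most supports are enough, a highly coherent frame can need fewer measurements than an incoherent frame of the same size, by an unbounded factor.

\section{Proof of Lemma \ref{lem:cubes}}\label{sec:proofs}

\subsection{The random homomorphism}
If $a\in\Gamma$ has order $k\ge2$, then $\pi(a)$ is uniform on $(k^{-1}\Z/\Z)^b$. It follows that
\begin{equation}\label{eq:small}
\Pb(\pi(a)=0)=k^{-b},\qquad\Pb(0<|\pi(a)|\le x)\le(3x)^b\quad(x>0).
\end{equation}
Indeed, the second event is empty if $x<1/k$, and otherwise its probability is at most $((2xk+1)/k)^b$.

If $\pi$ is not injective, its kernel contains an element of some prime order $k$. The group $\Gamma$ has fewer than $k^q$ elements of order $k$. So $\pi$ fails to be injective with probability at most $\sum_{k\ge2}k^{q-b}<1/10$. By \eqref{eq:small}, the probability that some $a$ has $0<|\pi(a)|\le\frac16(HN)^{-q/b}$ is at most $2^{-b}<1/10$. Outside these two events (i) holds.

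Let $Z=\{a_j+z:\ |z|\le M\}\subset\Gamma$, where $j$ runs over all indices. Then $|Z|\le(2M+1)^qs$. Define
\[
\nu(x)=\#\{a\in Z:\ 0<|\pi(a-a')|\le x\text{ for some }a'\in Z\}.
\]
By \eqref{eq:small} and $R^b=s$, we have $\E\nu(x)\le|Z|^2(3x)^b\le Cs(Rx)^b$. Apply Markov's inequality at $x=2^{-l}/R$, with failure probability $2^{-l}/20$, for each $l\ge0$. Since $\nu$ is nondecreasing and at most $|Z|$, with probability at least $9/10$ we obtain
\begin{equation}\label{eq:nu}
\nu(x)\le Cs(Rx)^{b-1}\qquad\text{for all }x>0 .
\end{equation}
So (i) and \eqref{eq:nu} hold together with probability at least $7/10$. We assume both from now on.

\subsection{The radii}
For $a\in Z$, let $\rho(a)>0$ be the distance from $\pi(a)$ to the nearest other point of $\pi(Z)$. For $t\in\T^b$ define
\[
r(t)=\min\Big\{\frac1R,\ \min_{a\in Z,\ z\in\Z^q}\big(\langle z\rangle\rho(a)+|t-\pi(a+z)|\big)\Big\},\qquad r_j=\frac13\,r(\pi(a_j)).
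\]
This is a variant of the local feature size used in mesh generation \cite{Ruppert}, modified to control the shifts $\pi(z)$. The inner minimum is attained, and $r$ is positive and $1$-Lipschitz. Taking $a=a_j$ and $z=0$ gives the first inequality below, and $\langle z+z'\rangle\le\langle z\rangle\langle z'\rangle$ gives the second:
\begin{equation}\label{eq:r}
3r_j\le\rho(a_j),\qquad r(t+\pi(z))\le\langle z\rangle\,r(t).
\end{equation}

We prove (ii). It is trivial for $l=0$, so let $x=2^{-l}/R$ with $l\ge1$, and count the indices with $3r_j\le x$. At most $\nu(2x)$ of them have $\rho(a_j)\le2x$. For each of the others there is a pair $(a,z)$ with
\[
\rho(a)\le x/\langle z\rangle\qquad\text{and}\qquad|\pi(a_j)-\pi(a+z)|\le x .
\]
Two such indices cannot share a pair, because their points $\pi(a_j)$ are more than $2x$ apart. By \eqref{eq:nu} and $b-1>q$, the total count is at most
\[
\nu(2x)+\sum_{z\in\Z^q}\nu\big(x/\langle z\rangle\big)\le C_1s(Rx)^{b-1}=C_1s2^{-l(b-1)} .
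\]

We prove (iii). Suppose that $t\in Q_k$ and $t+\pi(z)\in Q_j$, with $(k,z)\ne(j,0)$. By the Lipschitz property and \eqref{eq:r},
\[
3r_j\le r(t+\pi(z))+r_j\le\langle z\rangle\,r(t)+r_j\le4\langle z\rangle r_k+r_j .
\]
Hence $r_j\le2\langle z\rangle r_k$. Moreover $\Delta=|\pi(a_j-z-a_k)|$ is at most $r_j+r_k$. Suppose that $|z|\le M$. By \eqref{eq:sep}, $a_j-z$ and $a_k$ are distinct elements of $Z$, and so are $a_k+z$ and $a_j$. Therefore
\[
\Delta\ge\max\{\rho(a_k),\rho(a_j)\}\ge3\max\{r_k,r_j\}>r_j+r_k ,
\]
a contradiction. So $|z|>M$, and the lemma is proved. \qed

\end{document}
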